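\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Imag}{Im}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sli}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Mass as an average over hearts]
{Mass as an average over hearts and categorical entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov--Haiden--Katzarkov--Kontsevich attached two growth rates to an
endofunctor of a triangulated category: its entropy, and its mass growth with
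respect to a stability condition. A theorem of Ikeda says that the mass growth
is invariant under deformation of the stability condition, can be read off from
a split-generator, and is at most the entropy. We give a simpler proof. The
difficult step has been the triangle inequality for mass with a parameter. We
obtain it by writing the mass as an integral over the rotated hearts of the
stability condition, with an integrand that is subadditive by the long exact
sequence of cohomology. We also recover the lower bound by the spectral radius
and the equality with the entropy in the algebraic case.
\end{abstract}

\maketitle

\section{Introduction}
Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} proposed to treat an
endofunctor $F$ of a triangulated category as a dynamical system. Their entropy
records how many shifts of a generator $G$ are needed to build $F^nG$. A
stability condition offers a second way to measure $F^nG$, namely its mass, and
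they asked how the two growth rates compare. The basic comparison theorem is due
to Ikeda \cite{Ike}. It depends on a triangle inequality for mass, whose proof
was completed by Halpern-Leistner and Robotis \cite{HLR}. The purpose of this
paper is to prove Ikeda's theorem, including that inequality, by a short
averaging argument. No result of \cite{Ike} or \cite{HLR} is assumed.

\subsection{The theorem on mass growth}
Let $\sigma=(Z,\sli)$ be a stability condition on a triangulated category $\D$,
and let $t\in\R$. If $E\in\D$ has Harder--Narasimhan factors $A_1,\dots,A_k$ of
phases $\phi_1>\dots>\phi_k$, its \emph{mass with parameter $t$} is
\[
m_{\sigma,t}(E):=\sum_{j=1}^k|Z(A_j)|\,e^{t\phi_j}.
\]
In particular $m_{\sigma,t}(0)=0$. We abbreviate $m_{\sigma,0}$ to $m_\sigma$.
The \emph{mass growth} of an endofunctor $F$ is
\[
h_{\sigma,t}(F):=\sup_{E\in\D}\ \limsup_{n\to\infty}\frac1n\log m_{\sigma,t}(F^nE).
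\]
We write $h_t(F)$ for the entropy (Definition \ref{def:entropy}) and $\Stab(\D)$
for the space of stability conditions. The main theorem of \cite{Ike}, Theorem
1.1 there, reads as follows.

\begin{thm}[Theorem \ref{thm:generator} and Proposition \ref{prop:component}]
\label{thm:main}
Suppose that $\D$ has a split-generator $G$. For every endofunctor $F$, every
$\sigma\in\Stab(\D)$ and every $t\in\R$:
\begin{itemize}
\item[(1)] $h_{\sigma,t}(F)=h_{\tau,t}(F)$ for all $\tau$ in the connected
component of $\sigma$;
\item[(2)] $h_{\sigma,t}(F)=\limsup_{n\to\infty}\frac1n\log m_{\sigma,t}(F^nG)$;
\item[(3)] $h_{\sigma,t}(F)\le h_t(F)<\infty$.
\end{itemize}
\end{thm}

Our proof rests on one identity. For $\theta\in\R$, let $H_\theta$ be the zeroth
cohomology functor of the heart $\sli((\theta,\theta+1])$, and put
$\ell_\theta:=\Imag(e^{-i\pi\theta}Z)$. There is a constant $\kappa_t>0$,
depending only on $t$, such that
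\begin{equation}
\label{eq:average}
\kappa_t\,m_{\sigma,t}(E)=\int_\R \ell_\theta(H_\theta E)\,e^{t\theta}\,d\theta
\qquad\text{for all }E\in\D.
\end{equation}
Since $\ell_\theta$ is additive and nonnegative on the heart, the integrand is
subadditive on exact triangles. Hence so is the mass.

\subsection{The spectral radius and the algebraic case}
Two further theorems, \cite[Theorems 1.2 and 1.3]{Ike}, accompany Theorem
\ref{thm:main}, and we prove them as well. Let $\rho([F])$ be the spectral
radius of the map induced by $F$ on $K(\D)\otimes\C$. Call $(Z,\sli)$
\emph{algebraic} if $\sli((0,1])$ has finite length and finitely many simple
objects up to isomorphism.

\begin{thm}[Proposition \ref{prop:spectral} and Theorem \ref{thm:algebraic}]
\label{thm:further}
In the setting of Theorem \ref{thm:main}:
\begin{itemize}
\item[(1)] $\log\rho([F])\le h_{\sigma,0}(F)\le h_0(F)$;
\item[(2)] if the connected component of $\sigma$ contains an algebraic
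stability condition, then
$h_t(F)=h_{\sigma,t}(F)=\lim_{n\to\infty}\frac1n\log m_{\sigma,t}(F^nG)$.
\end{itemize}
\end{thm}

\subsection{Averaging versus polygons}
For $t=0$, the triangle inequality and its consequences for mass growth were
stated in \cite[Section 4.5]{DHKK}. The argument of \cite[Section 3.2]{Ike}
begins with a trigonometric inequality for weighted lengths in the plane and
extends it to nested convex polygons by triangulation. It applies this to
Harder--Narasimhan polygons, following Bayer \cite{Bay}, to treat certain short
exact sequences. A general triangle is reduced to these by an induction and a
case analysis. Halpern-Leistner and Robotis point out a gap in that proof and
complete it \cite[Theorem D]{HLR}. They also bound the defect of the inequality
from above, which is not needed here. The step-by-step comparison in this
subsection is with the text of \cite{Ike}.

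Formula \eqref{eq:average} replaces all of the steps just listed. It treats an
arbitrary triangle directly, and the only fact from trigonometry it needs is
that $\sin\pi u\ge0$ on $[0,1]$. Deformation invariance is also shorter. In
\cite[Section 3.3]{Ike}, following \cite[Proposition 8.1]{Bri}, an object is
truncated along two families of phase intervals whose overlaps must be
controlled. We keep only the elementary estimate for vectors in a narrow cone
from that argument, and let the triangle inequality do the rest. Finally,
Bridgeland's deformation theorem, which \cite{Ike} uses for Theorem
\ref{thm:further}(1), is not needed.

Several ideas below come from elsewhere. At $t=0$, formula \eqref{eq:average} is
the classical Cauchy--Crofton formula for length as an average of projections
\cite{San}, applied to the path with edges $Z(A_j)$. Composing a cohomological
functor with a nonnegative additive function is a standard source of subadditive
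functions; compare \cite{Kra,CL}. Functions built from one heart and one real
linear form occur as ``projected masses'' in Polishchuk's work on abelian
surfaces \cite[Section 5]{Pol}. Checking a bound on semistable objects and
summing over factors (Lemma \ref{lem:test}) is a familiar step; it is used in
\cite{ALT}, for instance, where \eqref{eq:norm} also appears. The deductions in
Section \ref{sec:complexity} are those of \cite{DHKK,Ike}, and Section
\ref{sec:algebraic} is a variant of the Jordan--H\"older argument of \cite{Ike}.
Our contribution is the proof of the triangle inequality for all $t$ through
\eqref{eq:average}, for which we know no earlier source.

\subsection*{Notations}
Endofunctors are exact, $\log0=-\infty$, and $t$ is a fixed real number. As in
\cite{Ike}, the Grothendieck group $K(\D)$ of the nonzero triangulated category
$\D$ is free of finite rank, and stability conditions have the support property.
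These two assumptions are used only for Theorem \ref{thm:further}. For
nonnegative functions $\mu,\nu$ on the objects of $\D$, we write $\mu\asymp\nu$
if $C^{-1}\nu\le\mu\le C\nu$ for some constant $C>0$.

\section{Preliminaries}
This section fixes definitions and lists the standard facts that we use.

\subsection{Filtrations, complexity and entropy}
\label{sec:filtration}
A \emph{filtration} of $X\in\D$ with \emph{factors} $A_1,\dots,A_k$ is a
sequence of exact triangles
\[
X_{j-1}\to X_j\to A_j\to X_{j-1}[1]\qquad(1\le j\le k)
\]
with $X_0=0$ and $X_k\cong X$. The zero object has the empty filtration. By the
octahedral axiom, filtrations can be cut and concatenated. That is, the cone of
$X_j\to X$ has a filtration with factors $A_{j+1},\dots,A_k$, and filtrations of
the outer terms of an exact triangle combine to a filtration of the middle term.

\begin{defi}
A function $\mu$ from the isomorphism classes of $\D$ to $[0,\infty)$ is
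\emph{subadditive} if $\mu(0)=0$ and $\mu(E_2)\le\mu(E_1)+\mu(E_3)$ for every
exact triangle $E_1\to E_2\to E_3\to E_1[1]$.
\end{defi}
In that case $\mu(X)\le\sum_j\mu(A_j)$ for every filtration as above.

For $D\in\D$, the thick subcategory $\langle D\rangle$ generated by $D$ consists
of the direct summands of objects filtered by shifts of $D$. An object $G$ with
$\langle G\rangle=\D$ is a \emph{split-generator}.

\begin{defi}[\cite{DHKK}, Section 2]
\label{def:entropy}
For $E\in\langle D\rangle$, the \emph{complexity} $\delta_t(D,E)\in[0,\infty)$
is the infimum of $\sum_je^{n_jt}$ over all $E'\in\D$ and all filtrations of
$E\oplus E'$ with factors $D[n_1],\dots,D[n_k]$. Given a split-generator $G$,
the \emph{entropy} of an endofunctor $F$ is
\[
h_t(F):=\lim_{n\to\infty}\frac1n\log\delta_t(G,F^nG).
\]
\end{defi}
The sequence $\delta_t(G,F^nG)$ is submultiplicative, so the limit exists in
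$[-\infty,\infty)$, and it does not depend on $G$ \cite[Section 2]{DHKK}.
Applying $F$ or a shift to a filtration, we see that $E\in\langle D\rangle$
implies $FE\in\langle FD\rangle$ and
\begin{equation}
\label{eq:delta}
\delta_t(FD,FE)\le\delta_t(D,E),\qquad \delta_t(D,E[n])=e^{nt}\delta_t(D,E).
\end{equation}

\subsection{Stability conditions}
\begin{defi}[\cite{Bri}]
A \emph{stability condition} $\sigma=(Z,\sli)$ is a homomorphism
$Z\colon K(\D)\to\C$ together with full additive subcategories $\sli(\phi)$,
$\phi\in\R$, such that:
\begin{itemize}
\item[(a)] $Z(A)\in\R_{>0}\,e^{i\pi\phi}$ for $0\ne A\in\sli(\phi)$;
\item[(b)] $\sli(\phi+1)=\sli(\phi)[1]$;
\item[(c)] $\Hom(\sli(\phi),\sli(\psi))=0$ for $\phi>\psi$;
\item[(d)] every object has a filtration with nonzero factors
$A_j\in\sli(\phi_j)$, where $\phi_1>\dots>\phi_k$.
\end{itemize}
\end{defi}
The nonzero objects of $\sli(\phi)$ are \emph{semistable of phase $\phi$}. The
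factors in (d) are unique up to isomorphism. We call them the
\emph{Harder--Narasimhan (HN) factors} of the object, and the $\phi_j$ its
\emph{$\sigma$-phases}. The largest and smallest $\sigma$-phases of $E\neq0$ are
denoted by $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$. Axiom (b) gives
\begin{equation}
\label{eq:shift}
m_{\sigma,t}(E[n])=e^{nt}m_{\sigma,t}(E).
\end{equation}
The \emph{support property} \cite{KS} requires that for one, hence every, norm
on $K(\D)\otimes\C$ there be a constant $C$ with $\norm{[A]}\le C|Z(A)|$ for all
semistable $A$.

\subsection{Rotated hearts and their cohomology}
\label{sec:hearts}
For an interval $I$, let $\sli(I)$ consist of the objects whose $\sigma$-phases
all lie in $I$. For each $\theta\in\R$, the subcategory $\sli((\theta,\infty))$
defines a bounded t-structure with heart
\[
\cH_\theta:=\sli((\theta,\theta+1])
\]
\cite[Section 3]{Bri}. Let $H_\theta\colon\D\to\cH_\theta$ be its zeroth
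cohomology functor. As for any t-structure \cite[Th\'eor\`eme 1.3.6]{BBD}, the
heart is abelian, its short exact sequences come from exact triangles, and the
additive functor $H_\theta$ sends an exact triangle
$E_1\to E_2\to E_3\to E_1[1]$ to a sequence
\begin{equation}
\label{eq:exact}
H_\theta E_1\longrightarrow H_\theta E_2\longrightarrow H_\theta E_3
\end{equation}
that is exact in the middle.

The truncations defining $H_\theta E$ are obtained by cutting the HN filtration
of $E$ at the phases $\theta$ and $\theta+1$. Thus \emph{the HN factors of
$H_\theta E$ are the HN factors of $E$ with phase in $(\theta,\theta+1]$}.

\subsection{Neighborhoods in the space of stability conditions}
For $0<\eps<\frac14$, let $B_\eps(\sigma)$ be the set of
$\tau=(W,\Q)\in\Stab(\D)$ satisfying
\[
\sup_{E\ne0}|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|<\eps,\qquad
\sup_{A\ \sigma\text{-semistable}}\frac{|W(A)-Z(A)|}{|Z(A)|}<\sin\pi\eps .
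\]
Sets of this form define the topology of $\Stab(\D)$ \cite[Section 6]{Bri}. We
use only that $B_\eps(\sigma)$ is a neighborhood of $\sigma$.

\section{Mass growth and entropy}

\subsection{Mass and complexity}
\label{sec:complexity}
We first state the triangle inequality and deduce parts (2) and (3) of Theorem
\ref{thm:main}. Its proof follows in Section \ref{sec:triangle}.

\begin{prop}
\label{prop:triangle}
For every stability condition $\sigma$, the function $m_{\sigma,t}$ is
subadditive, and it is additive on direct sums.
\end{prop}

\begin{prop}
\label{prop:bound}
If $E\in\langle D\rangle$, then
$m_{\sigma,t}(E)\le m_{\sigma,t}(D)\,\delta_t(D,E)$.
\end{prop}
\begin{proof}
If $E\oplus E'$ is filtered by $D[n_1],\dots,D[n_k]$, then Proposition
\ref{prop:triangle} and \eqref{eq:shift} give
\[
m_{\sigma,t}(E)\le m_{\sigma,t}(E\oplus E')\le m_{\sigma,t}(D)\sum_je^{n_jt}.
\]
Take the infimum over all such filtrations.
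\end{proof}

\begin{thm}
\label{thm:generator}
For a split-generator $G$, an endofunctor $F$ and a stability condition
$\sigma$,
\[
h_{\sigma,t}(F)=\limsup_{n\to\infty}\frac1n\log m_{\sigma,t}(F^nG)\le h_t(F)<\infty .
\]
\end{thm}
\begin{proof}
Proposition \ref{prop:bound} and \eqref{eq:delta} show that, for all $E$ and $n$,
\begin{align*}
m_{\sigma,t}(F^nE)&\le m_{\sigma,t}(F^nG)\,\delta_t(G,E),\\
m_{\sigma,t}(F^nG)&\le m_{\sigma,t}(G)\,\delta_t(G,F^nG).
\end{align*}
Apply $\limsup\frac1n\log$ to both lines. By the first, the supremum defining
$h_{\sigma,t}(F)$ is attained at $E=G$. By the second, its value is at most
$h_t(F)\in[-\infty,\infty)$.
\end{proof}

\subsection{Triangle inequality by averaging}
\label{sec:triangle}
Recall that $\ell_\theta(E)=\Imag(e^{-i\pi\theta}Z(E))$.

\begin{lem}
\label{lem:average}
The function $\ell_\theta$ is nonnegative on $\cH_\theta$, and formula
\eqref{eq:average} holds with
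\[
\kappa_t:=\int_0^1e^{-tu}\sin\pi u\,du>0 .
\]
\end{lem}
\begin{proof}
Let $E$ have HN factors $A_j$ of phases $\phi_j$. By Section \ref{sec:hearts},
\[
\ell_\theta(H_\theta E)=\sum_{j\,:\,0<\phi_j-\theta\le1}|Z(A_j)|\sin\pi(\phi_j-\theta).
\]
Every term is nonnegative, and $H_\theta E\cong E$ for $E\in\cH_\theta$. This
proves the first claim. Now multiply the finite sum by $e^{t\theta}$ and
integrate. With $u=\phi_j-\theta$, the $j$-th term contributes
\[
|Z(A_j)|\int_{\phi_j-1}^{\phi_j}e^{t\theta}\sin\pi(\phi_j-\theta)\,d\theta
=\kappa_t\,|Z(A_j)|\,e^{t\phi_j}.
\]
The sum of these is $\kappa_t\,m_{\sigma,t}(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:triangle}]
Take an exact triangle $E_1\to E_2\to E_3\to E_1[1]$ and fix $\theta$. By
\eqref{eq:exact}, the object $H_\theta E_2$ of $\cH_\theta$ sits in a short
exact sequence $0\to X\to H_\theta E_2\to Y\to0$, where $X$ is a quotient of
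$H_\theta E_1$ and $Y$ is a subobject of $H_\theta E_3$. On $\cH_\theta$ the
function $\ell_\theta$ is nonnegative and additive in short exact sequences, so
\[
\ell_\theta(H_\theta E_2)=\ell_\theta(X)+\ell_\theta(Y)
\le\ell_\theta(H_\theta E_1)+\ell_\theta(H_\theta E_3).
\]
Integrating against $\kappa_t^{-1}e^{t\theta}d\theta$ gives
$m_{\sigma,t}(E_2)\le m_{\sigma,t}(E_1)+m_{\sigma,t}(E_3)$. Additivity on direct
sums also follows from \eqref{eq:average}, because $H_\theta$ is an additive
functor.
\end{proof}

\subsection{Deformation of the stability condition}
Each remaining comparison is reduced to semistable objects by the next
observation.

\begin{lem}
\label{lem:test}
Let $\mu$ be subadditive and $C\ge0$. If $\mu\le C\,m_{\sigma,t}$ on
$\sigma$-semistable objects, then $\mu\le C\,m_{\sigma,t}$ on all objects.
\end{lem}
\begin{proof}
If $E$ has HN factors $A_j$, then
\[
\mu(E)\le\sum_j\mu(A_j)\le C\sum_jm_{\sigma,t}(A_j)=C\,m_{\sigma,t}(E).\qedhere
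\]
\end{proof}

\begin{prop}
\label{prop:nearby}
Let $0<\eps<\frac14$, and put $c=\cos\pi\eps$ and $s=\sin\pi\eps$, so that
$c>s$. For $\tau=(W,\Q)\in B_\eps(\sigma)$ and all $E\in\D$,
\begin{equation}
\label{eq:nearby}
(c-s)\,e^{-\eps|t|}\,m_{\sigma,t}(E)\le m_{\tau,t}(E)
\le\frac{1+s}{c}\,e^{\eps|t|}\,m_{\sigma,t}(E).
\end{equation}
\end{prop}
\begin{proof}
Both masses are subadditive. By Lemma \ref{lem:test}, it is enough to check the
left inequality on $\tau$-semistable objects and the right one on
$\sigma$-semistable objects. So let $E$ be semistable of phase $\phi$ for one of
$\sigma$ and $\tau$. Then all its $\sigma$-phases and $\tau$-phases are within
$\eps$ of $\phi$. Summing over HN factors gives
\begin{gather*}
c\,m_\sigma(E)\le|Z(E)|\le m_\sigma(E),\qquad
c\,m_\tau(E)\le|W(E)|\le m_\tau(E),\\
|W(E)-Z(E)|\le s\,m_\sigma(E),
\end{gather*}
where the two lower bounds come from the real parts of $e^{-i\pi\phi}Z(E)$ and
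$e^{-i\pi\phi}W(E)$. Hence
\[
(c-s)\,m_\sigma(E)\le|W(E)|\le m_\tau(E)\le\frac{|W(E)|}{c}\le\frac{1+s}{c}\,m_\sigma(E).
\]
One of the ratios $m_{\sigma,t}(E)/m_\sigma(E)$ and $m_{\tau,t}(E)/m_\tau(E)$
equals $e^{t\phi}$, and the other lies between $e^{t\phi-\eps|t|}$ and
$e^{t\phi+\eps|t|}$. This gives \eqref{eq:nearby}.
\end{proof}

\begin{prop}
\label{prop:component}
If $\sigma$ and $\tau$ belong to one connected component of $\Stab(\D)$, then
$m_{\sigma,t}\asymp m_{\tau,t}$. Consequently
$h_{\sigma,t}(F)=h_{\tau,t}(F)$ for every endofunctor $F$.
\end{prop}
\begin{proof}
The condition $m_{\sigma,t}\asymp m_{\tau,t}$ is an equivalence relation on
$\Stab(\D)$. Its classes are open by Proposition \ref{prop:nearby}, so each
connected component lies in a single class. Constant factors do not change
$\limsup\frac1n\log$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{The spectral radius as a lower bound}
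Together with Theorem \ref{thm:generator}, the following gives Theorem
\ref{thm:further}(1).

\begin{prop}
\label{prop:spectral}
For every endofunctor $F$ and every $\sigma\in\Stab(\D)$, we have
$\log\rho([F])\le h_{\sigma,0}(F)$.
\end{prop}
\begin{proof}
Fix a norm on $K(\D)\otimes\C$. The function $E\mapsto\norm{[E]}$ is
subadditive, so the support property and Lemma \ref{lem:test} give
\begin{equation}
\label{eq:norm}
\norm{[E]}\le C\,m_\sigma(E)\qquad\text{for all }E\in\D.
\end{equation}
Let $v=\sum_ja_j[E_j]$ be an eigenvector of $[F]$ whose eigenvalue has modulus
$\rho([F])$, scaled so that all $|a_j|\le1$. For $E=\bigoplus_jE_j$ we get
\[
\rho([F])^n\norm{v}=\norm{[F]^nv}\le\sum_j\norm{[F^nE_j]}\le C\,m_\sigma(F^nE).
\]
Apply $\limsup\frac1n\log$.
\end{proof}

\subsection{Components with an algebraic stability condition}
\label{sec:algebraic}
In this case Proposition \ref{prop:bound} can be reversed up to a constant.

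\begin{lem}
\label{lem:delta}
For a split-generator $G$, the function $\delta_t(G,-)$ is subadditive.
\end{lem}
\begin{proof}
Let $E_1\to E_2\to E_3\to E_1[1]$ be exact, and take filtrations of
$E_1\oplus E_1'$ and $E_3\oplus E_3'$ by shifts of $G$. Adding a split triangle
gives an exact triangle with terms
\[
E_1\oplus E_1'\to E_2\oplus E_1'\oplus E_3'\to E_3\oplus E_3'.
\]
Concatenate the two filtrations and take infima.
\end{proof}

\begin{thm}
\label{thm:algebraic}
Let $G$ be a split-generator, and suppose that the connected component of
$\sigma$ contains an algebraic stability condition. Then
$m_{\sigma,t}\asymp\delta_t(G,-)$, and every endofunctor $F$ satisfies
\[
h_t(F)=h_{\sigma,t}(F)=\lim_{n\to\infty}\frac1n\log m_{\sigma,t}(F^nG).
\]
\end{thm}
\begin{proof}
To prove the first claim we may assume, by Proposition \ref{prop:component},
that $\sigma$ is algebraic. The classes of the simple objects $S_1,\dots,S_r$ of
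$\cH_0$ form a basis of $K(\D)$. Use the $\ell^1$-norm for this basis, so that
$\norm{[A]}$ is the length of $A$ when $A\in\cH_0$, and put
$M=\max_j\delta_t(G,S_j)$. Let $A$ be semistable with phase in $(0,1]$. Lemma
\ref{lem:delta}, applied to a composition series, and the support property give
\[
\delta_t(G,A)\le M\norm{[A]}\le MC\,|Z(A)|\le MCe^{|t|}\,m_{\sigma,t}(A).
\]
The inequality between the outer terms extends to all semistable objects by
\eqref{eq:delta} and \eqref{eq:shift}, and then to all objects by Lemmas
\ref{lem:test} and \ref{lem:delta}. Proposition \ref{prop:bound} gives the
opposite comparison, so $m_{\sigma,t}\asymp\delta_t(G,-)$.

It follows that, for every $\sigma$ in the component,
$\frac1n\log m_{\sigma,t}(F^nG)$ tends to $h_t(F)$. By Theorem
\ref{thm:generator} this limit is $h_{\sigma,t}(F)$.
\end{proof}

\end{document}
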